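\documentclass[reqno,a4paper]{article}
\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{A short proof of curvature quantisation for minimal hypersurfaces with bounded index and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\makeatletter
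\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}
\maketitle
\blfootnote{\textit{Mathematics Subject Classification}: 53A10 (primary), 49Q05, 53C42 (secondary)}

\begin{abstract}
We give a short proof of a theorem of Buzano and Sharp on sequences of closed embedded minimal hypersurfaces of dimension $2\leq n\leq 6$ with bounded index and area. Along a subsequence, the diffeomorphism type is constant and the total curvature converges to that of a limit hypersurface, counted with multiplicity, plus that of finitely many Euclidean bubbles. We rescale at the smallest ball that contains all of the concentrating index. This makes the surrounding neck stable and lowers the local index, so that the theorem follows by induction from one pointwise curvature estimate on stable annuli.
\end{abstract}

%------------------------------------------------------------------
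\section{Introduction and main results}

Let $(N^{n+1},g)$ be a closed Riemannian manifold with $2\leq n\leq 6$, and let $\mathfrak{M}(N)$ be the set of its closed, connected, smooth and embedded minimal hypersurfaces. Min-max theory \cite{P81,ScS81} produces elements of this set, and the quantities it naturally controls are their area and Morse index. One would therefore like to know what these two numbers say about curvature and topology.

Area and total curvature together bound the index, as shown by Ejiri-Micallef \cite{EM08} for $n=2$ and by Cheng-Tysk \cite{CT94} for $n\geq 3$. In the opposite direction, Fischer-Colbrie \cite{FC85} and Tysk \cite{T89} showed that a properly embedded minimal hypersurface of $\R^{n+1}$ has finite total curvature once its index is finite and its area growth is Euclidean. In a closed manifold, bounds on index and area give smooth compactness away from finitely many points, by Sharp \cite{Sha17}, and leave only finitely many diffeomorphism types, by Chodosh-Ketover-Maximo \cite{CKM17} and Buzano-Sharp \cite{BS18}. The last paper also determines exactly how much total curvature concentrates at the exceptional points. Its analysis has been extended to free boundary \cite{ABCS19} and constant mean curvature \cite{BST22} hypersurfaces. In his work on the case $n=7$, Edelen \cite{E21} found another route to the total curvature bound and to the finiteness of diffeomorphism types, based on the \L{}ojasiewicz-Simon inequality.

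The aim of this article is to give a simpler proof of the main theorem of \cite{BS18}. To state it, let $A$ be the second fundamental form of a minimal hypersurface $M$. The total curvature of $M$ and the second variation of area on normal sections $v$ are
\[
\A(M):=\int_M|A|^n\,\ed\h^n,\qquad
Q(v,v):=\int_M\Big(|\nabla^\perp v|^2-|A|^2|v|^2-Ric(v,v)\Big)\ed\h^n.
\]
We write $index(M)$ for the Morse index of $Q$ and set
\[
\mathcal{M}(\Lambda,I):=\{M\in\mathfrak{M}(N)\mid \h^n(M)\leq\Lambda,\ index(M)\leq I\}.
\]

\begin{theorem}[{Buzano-Sharp \cite[Theorem 1.1]{BS18}}]\label{thm:main}
Let $N^{n+1}$ be a closed Riemannian manifold with $2\leq n\leq 6$. Every sequence in $\mathcal{M}(\Lambda,I)$ has a subsequence $\{M_k\}$ with the following properties.
\begin{enumerate}
\item There are $M\in\mathcal{M}(\Lambda,I)$, $m\in\N$ and a set $\Y\subset M$ of at most $I$ points such that $M_k\to mM$ as varifolds. On $N\setminus\Y$ the convergence is smooth and graphical with multiplicity $m$.
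\item For each $y\in\Y$ there are non-flat, properly embedded minimal hypersurfaces $\Sigma^y_1,\dots,\Sigma^y_{J_y}$ of $\R^{n+1}$ with finite total curvature, which arise as blow-up limits of $M_k$ at $y$. They satisfy $J_y\geq1$, $\sum_yJ_y\leq I$ and
\[
\lim_{k\to\infty}\A(M_k)=m\A(M)+\sum_{y\in\Y}\sum_{\ell=1}^{J_y}\A(\Sigma^y_\ell).
\]
\item The hypersurfaces $M_k$ are pairwise diffeomorphic.
\end{enumerate}
\end{theorem}

\begin{remark}
Connectedness of $M_k$ serves only to make the multiplicity a single number. Without it, the same proof applies with $m$ a locally constant function on $M$.
\end{remark}

As in \cite{BS18}, the theorem gives bounds that hold on the whole class.

\begin{cor}\label{cor:main}
The total curvature is bounded on $\mathcal{M}(\Lambda,I)$, and this class contains finitely many diffeomorphism types.
\end{cor}

The proof in \cite{BS18} extracts the bubbles from the smallest scale upwards, and must track the position of each new bubble relative to the earlier ones. The necks are then written as graphs over a fixed plane by means of a minimal foliation, and their total curvature is bounded by a Calder\'on-Zygmund estimate. That proof also uses Tysk's theorem, the half-space theorem and Schoen's expansion of minimal ends. We need none of these steps, and argue as follows.

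First, we work from the largest scale downwards. Near a point where index $j$ concentrates, we choose an almost smallest ball $B_{r_k}$ in which $M_k$ has index $j$. Then the entire neck around this ball is stable, and after rescaling the ball to unit size, at most $j-1$ units of index concentrate at any one point. An induction on $j$ thus replaces the bookkeeping of scales.

Second, the curvature of a stable neck satisfies
\begin{equation}\label{eq:intro}
|x|\,|A_k|(x)\leq C\Big((r_k/|x|)^{1/2}+|x|^{1/2}\Big).
\end{equation}
This comes from a single blow-up argument, which is the same in all dimensions. Integrating \eqref{eq:intro} shows both that the necks carry no total curvature and that the bubbles have finite total curvature.

Third, \eqref{eq:intro} allows us to shorten the neck by an explicit radial map. By induction, $M_k$ can then be immersed in $N$ with bounded curvature and area, and a classical finiteness theorem applies. No gluing of diffeomorphisms is required.

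Several ideas come from earlier work. The compactness argument in Section \ref{sec:compact} is Sharp's \cite{Sha17}. An induction on the index and the use of Morse theory for the distance function on necks appear in \cite{CKM17}. A downward induction from a smallest radius, governed by density, appears in \cite{E21}. The closest precedent for \eqref{eq:intro} is the improvement of flatness in annuli of Fern\'andez-Real, Florit-Simon and Serra \cite{FFS26}. They maximise the ratio of the height of a connected, almost flat Euclidean piece to a two-term weight, and conclude by a Liouville theorem. We apply this mechanism to the curvature instead of the height, which saves us from separating the sheets and from comparing approximating planes at different scales. Apart from textbook material, the only results we use without proof are Propositions \ref{prop:SS} and \ref{prop:finite} below.

%------------------------------------------------------------------
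\section{Localised compactness theory}\label{sec:compact}

We write $g_0$ for the Euclidean metric, $B_\varrho(x)$ for open Euclidean balls in $\R^{n+1}$ or in a chart, and $B_\varrho=B_\varrho(0)$. A \emph{hypersurface in} an open set $U$ is smooth, embedded and closed as a subset of $U$; it may be disconnected or empty. It is two-sided if $U$ is simply connected. A hypersurface $M$ in a subset of $\R^{n+1}$ has \emph{area growth at most $K$} if $\h^n(M\cap B_\varrho(x))\leq K\varrho^n$ for every ball.

For minimal $M$, let $\ind(M,U)$ be the largest dimension of a space of normal sections, compactly supported in $M\cap U$, on which $Q$ is negative definite. We call $M$ \emph{stable in $U$} if $\ind(M,U)=0$. Clearly
\begin{equation}\label{eq:add}
\ind(M,U_1)+\ind(M,U_2)\leq\ind(M,U)\quad\text{for disjoint open sets }U_1,U_2\subset U.
\end{equation}

The first result that we quote is the regularity theorem of Schoen-Simon. For finite singular sets in dimension $n=2$, see also \cite[Remark 2.2 and Appendix A]{Sha17}.

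\begin{prop}[{\cite[Corollary 1]{ScS81}}]\label{prop:SS}
Let $2\leq n\leq6$, let $g$ be a smooth metric on $\overline{B}_1\subset\R^{n+1}$ and let $S\subset B_1$ be finite. Let $M$ be a stable $g$-minimal hypersurface in $B_1\setminus S$ with area growth at most $K$. Then its closure is a minimal hypersurface in $B_1$, and $|A|\leq C$ on $M\cap B_{1/2}$. The constant depends only on $n$, $K$ and $g$, and is uniform when $g$ ranges over a $C^\infty$-compact set of metrics.
\end{prop}

Applying this on larger and larger balls gives the following Bernstein theorem.

\begin{cor}\label{cor:flat}
Let $2\leq n\leq 6$ and let $S\subset\R^{n+1}$ be finite. A stable $g_0$-minimal hypersurface in $\R^{n+1}\setminus S$ with finite area growth is flat.
\end{cor}

The second result goes back to Langer \cite{L85} and Corlette \cite{C90}. It follows from \cite[Theorem 1.1]{B15} after embedding $N$ isometrically in a Euclidean space.

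\begin{prop}\label{prop:finite}
Given a closed Riemannian manifold $N$ and $K<\infty$, only finitely many closed connected $n$-manifolds, up to diffeomorphism, admit an immersion into $N$ with area at most $K$ and $|A|\leq K$.
\end{prop}

We say that $M_k\to M$ \emph{smoothly} in an open set if, locally and for large $k$, $M_k$ is a union of finitely many disjoint graphs over $M$ that tend to zero in $C^\infty$. Their number is a locally constant function $m$ on $M$, the \emph{multiplicity}. Recall that minimal hypersurfaces with locally bounded area and curvature, in smoothly converging metrics, have a subsequence converging smoothly to a minimal hypersurface. We use two elementary facts about a component $\Sigma$ of such a limit.
\begin{enumerate}
\item[(F1)] If $\Sigma$ is two-sided, the graphs can be ordered by height. Over each compact part of $\Sigma$ they therefore form $m$ single-valued \emph{sheets}.
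\item[(F2)] A finite-dimensional space of compactly supported normal sections of $\Sigma$ on which $Q$ is negative definite gives such a space on $M_k$ for large $k$: extend the sections to vector fields and take their normal parts. If $\Sigma$ is two-sided, this can be done on each sheet separately. In particular, stability passes to smooth limits.
\end{enumerate}

The next definition covers both the sequence in Theorem \ref{thm:main} and its blow-ups.

\begin{defn}
Let $(X,g)$ be either $(N,g)$ or $(\R^{n+1},g_0)$. Let $X_k\subset X$ be open sets that eventually contain each compact set, with metrics $g_k\to g$ locally smoothly. A sequence of $g_k$-minimal hypersurfaces $M_k$ in $X_k$ is \emph{admissible} if $\ind(M_k,X_k)\leq I$ for some fixed $I$, and the area of $M_k$ in each compact set is bounded independently of $k$. We abbreviate $\ind_k(U)=\ind(M_k,U)$.
\end{defn}

For an admissible sequence, the monotonicity formula gives
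\begin{equation}\label{eq:mono}
C^{-1}\varrho^n\leq\h^n(M_k\cap B_\varrho(x))\leq C\varrho^n
\end{equation}
for large $k$, small $\varrho$ and $x\in M_k$, uniformly on compact subsets of any chart.

\begin{theorem}[cf.\ \cite{Sha17}]\label{thm:compact}
Every admissible sequence has a subsequence with the following properties.
\begin{enumerate}
\item Each $x\in X$ has a \emph{local index} $j(x)$: for every sufficiently small open neighbourhood $U$ of $x$, we have $\ind_k(U)=j(x)$ for all large $k$. Moreover $\sum_xj(x)\leq I$.
\item Let $\Y=\{x\mid j(x)>0\}$. There is a minimal hypersurface $M\supset\Y$ in $X$, with a locally constant multiplicity $m$, such that $M_k\to mM$ as varifolds in $X$ and smoothly in $X\setminus\Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a countable base of relatively compact open sets. By a diagonal argument, $\ind_k(V)$ is eventually constant for each $V$ in the base. Let $j(x)$ be the least of these constants among the sets containing $x$, attained by $V_0$. If $U$ is open and $x\in U\subset V_0$, choose $V$ in the base with $x\in V\subset U$. For large $k$,
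\[
j(x)\leq\ind_k(V)\leq\ind_k(U)\leq\ind_k(V_0)=j(x).
\]
Together with \eqref{eq:add}, this proves the first part.

Near each point of $X\setminus\Y$ the $M_k$ are eventually stable, so they have bounded curvature by Proposition \ref{prop:SS}. Hence a subsequence converges smoothly in $X\setminus\Y$. If $U'\Subset U$ are small coordinate balls about $y\in\Y$, then $\ind_k(U')=\ind_k(U)$ for large $k$, so $M_k$ is stable in $U\setminus\overline{U'}$ by \eqref{eq:add}. The limit is therefore stable in $U\setminus\{y\}$, and its closure $M$ is smooth by Proposition \ref{prop:SS}. The upper bound in \eqref{eq:mono} gives varifold convergence across $y$. Since $M_k$ eventually meets each neighbourhood of $y$, the lower bound gives $y\in M$. Finally, $m$ extends across $y$ because a punctured $n$-disc is connected.
\end{proof}

%------------------------------------------------------------------
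\section{The bubbling argument}\label{sec:bubbling}

Let $\{M_k\}$ be an admissible sequence that converges as in Theorem \ref{thm:compact}, and let
\[
\mu_k:=|A_k|^n\,\h^n\llcorner M_k
\]
be its curvature measures, computed with respect to $g_k$. These are unchanged when $g_k$ is multiplied by a constant.

At $y\in\Y$ we use a chart in which $g(y)$ is a multiple of $g_0$; if $X=\R^{n+1}$, the chart is a translation followed by a dilation. A \emph{bubble at $y$} is a non-flat component of the limit, in the sense of Theorem \ref{thm:compact}, of a sequence $(M_k-p_k)/r_k$ with $p_k\to y$ and $r_k\to0$. We will prove the following local form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:bubbles}
After passing to a subsequence, the following hold.
\begin{enumerate}
\item At each $y\in\Y$ there is a list of bubbles $\Sigma^y_1,\dots,\Sigma^y_{J_y}$ with $1\leq J_y\leq j(y)$.
\item These bubbles have finite total curvature, and as Radon measures on $X$
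\[
\mu_k\rightharpoonup m|A|^n\,\h^n\llcorner M+\sum_{y\in\Y}\sum_{\ell=1}^{J_y}\A(\Sigma^y_\ell)\,\delta_y.
\]
\item Let $U\supset\Y$ be open and relatively compact. For large $k$ there are immersions $F_k:M_k\to X$ that equal the inclusion outside $U$ and map $M_k\cap U$ into $U$. For each compact $V\subset X$, the area and curvature of $F_k|_{M_k\cap V}$ are bounded independently of $k$.
\end{enumerate}
\end{theorem}

We prove all three parts by one induction on $\max_xj(x)$. If this number is zero, the convergence is smooth everywhere and we take $F_k$ to be the inclusion. Otherwise, \emph{we assume until the end of Section \ref{sec:neck} that the theorem holds whenever the maximum is smaller.} Since the convergence is smooth away from $\Y$, it suffices to work near one point $y\in\Y$ at a time. We fix $y$ and write $j=j(y)$.

\begin{lemma}\label{lem:scale}
There are points $p_k\to y$ and radii $r_k\to0$ with the following property. After multiplying the metrics by a constant, dilating the chart and translating $p_k$ to the origin, we have for large $k$:
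\begin{enumerate}
\item[(a)] the metrics $g_k$ converge smoothly on $\overline{B}_2$ to a metric equal to $g_0$ at the origin, and $M_k\cap B_2$ has area growth at most some fixed $K$;
\item[(b)] $M_k$ is stable in $B_2\setminus\overline{B}_{r_k}$;
\item[(c)] $\ind_k(B_{r_k})=\ind_k(B_2)=j$, while $\ind_k(B)\leq j-1$ for every ball $B\subset B_2$ of radius at most $r_k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling, we may assume that the chart contains $B_4$, that $y=0$ and $g(0)=g_0$, and that $\ind_k(B_3)=j$ for large $k$. By \eqref{eq:mono}, the area growth of $M_k\cap B_3$ is uniformly bounded. Set
\[
\sigma_k:=\inf\big\{r>0\mid \ind_k(B_r(p))=j\text{ for some ball }B_r(p)\subset B_3\big\}.
\]
Each $M_k$ is smooth, hence stable in all sufficiently small balls, so $\sigma_k>0$. By the definition of the local index, $\sigma_k\to0$. Choose $B_{r_k}(p_k)\subset B_3$ with $\ind_k(B_{r_k}(p_k))=j$ and $r_k<2\sigma_k$. By \eqref{eq:add}, $M_k$ is stable in $B_3\setminus\overline{B}_{r_k}(p_k)$. But $M_k$ is eventually unstable in every neighbourhood of $y$, so $p_k\to y$. Thus $B_2(p_k)\subset B_3$ for large $k$, and (a)--(c) follow.
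\end{proof}

We keep these coordinates from now on. The hypersurfaces
\[
M_k':=r_k^{-1}(M_k\cap B_2),\qquad\text{with the metrics }g_k'(x):=g_k(r_kx)\to g_0,
\]
form an admissible sequence in $\R^{n+1}$ with index $j$. We pass to a subsequence as in Theorem \ref{thm:compact}, and denote the associated objects by $M'$, $m'$, $j'$, $\Y'$ and $\mu'_k$. The limit $M'$ has finite area growth by (a), and $\Y'\subset\overline{B}_1$ by (b). By (c) we have $j'\leq j-1$ everywhere, so \emph{Theorem \ref{thm:bubbles} holds for $\{M_k'\}$}, after passing to a further subsequence.

\begin{proof}[Proof of Theorem \ref{thm:bubbles}, Part 1]
The list at $y$ consists of
\begin{itemize}
\item the non-flat components $\Gamma$ of $M'$, each repeated $m'(\Gamma)$ times, and
\item the bubbles that the induction hypothesis provides at the points of $\Y'$.
\end{itemize}
The latter are also bubbles of $\{M_k\}$ at $y$, since a composition of two rescalings is a rescaling.

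By Corollary \ref{cor:flat}, each $\Gamma$ is unstable in $\R^{n+1}\setminus\Y'$. By (F2), each of the $m'(\Gamma)$ sheets over it carries, for large $k$, a section with $Q<0$ supported away from a fixed neighbourhood of $\Y'$. For any finite collection of components $\Gamma$, these supports are disjoint from one another and from small balls about the points of $\Y'$. Hence
\[
J_y\leq\sum_\Gamma m'(\Gamma)+\sum_{z\in\Y'}j'(z)\leq j.
\]

Suppose that the list is empty. Then $M'$ is flat and, by induction, $\Y'=\emptyset$. So $M_k'\cap B_1$ lies in finitely many graphs that converge smoothly to flat discs. Their first Dirichlet eigenvalues have a positive lower bound, while $|A|^2+|Ric|\to0$ uniformly on them. Thus $M_k'$ is stable in $B_1$ for large $k$, which contradicts (c).
\end{proof}

%------------------------------------------------------------------
\section{The neck analysis}\label{sec:neck}

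It remains to control $M_k$ between the scales $r_k$ and $1$. For this we use only properties (a) and (b) of Lemma \ref{lem:scale}. Constants $C$ are independent of $k$. Let $\II_k$ be the \emph{Euclidean} second fundamental form of $M_k$. By (a),
\begin{equation}\label{eq:compare}
|A_k|\leq C(|\II_k|+1),\qquad|\II_k|\leq C(|A_k|+1).
\end{equation}
We also set
\[
\omega_k(s):=(r_k/s)^{1/2}+s^{1/2}.
\]

\begin{prop}\label{prop:neck}
There is a constant $C_0$ such that, for all large $k$,
\[
|x|\,|\II_k|(x)\leq C_0\,\omega_k(|x|)\qquad\text{for }x\in M_k\text{ with }2r_k\leq|x|\leq1.
\]
\end{prop}

\begin{proof}
For such $x$, the hypersurface $M_k$ is stable in $B_{|x|/2}(x)$. Proposition \ref{prop:SS} and \eqref{eq:compare} give
\begin{equation}\label{eq:rough}
|x|\,|\II_k|(x)\leq C.
\end{equation}
Let $\lambda_k$ be the maximum of $|x|\,|\II_k|(x)/\omega_k(|x|)$ on this region, attained at $x_k$. Suppose that $\lambda_k\to\infty$ along a subsequence, and put
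\[
s_k:=|x_k|,\qquad\eps_k:=s_k|\II_k|(x_k)=\lambda_k\,\omega_k(s_k).
\]
By \eqref{eq:rough}, $\omega_k(s_k)\to0$. Since also $\eps_k\geq\lambda_ks_k^{1/2}$, we have
\begin{equation}\label{eq:scales}
r_k/s_k\to0,\qquad s_k\to0,\qquad s_k/\eps_k\to0.
\end{equation}

The hypersurfaces $\hat M_k:=M_k/s_k$ are minimal for the metrics $g_k(s_k\,\cdot)\to g_0$. By \eqref{eq:rough} and \eqref{eq:scales}, a subsequence converges smoothly in $\R^{n+1}\setminus\{0\}$. The limit is stable and has finite area growth, so it is flat by Corollary \ref{cor:flat}. We may assume that $x_k/s_k\to\xi$. The component of the limit through $\xi$ is $P\setminus\{0\}$ for an affine hyperplane $P$, which need not contain the origin. By (F1), the sheet of $\hat M_k$ through $x_k/s_k$ is the graph of a function $u_k$, defined on domains that exhaust $P\setminus\{0\}$, and $u_k\to0$ locally smoothly.

Let $z_k\in P$ be the projection of $x_k/s_k$. Let $L_k$ be the first order Taylor polynomial of $u_k$ at $z_k$, and set $v_k:=(u_k-L_k)/\eps_k$. As $Du_k\to0$, the Euclidean curvature of the graph is $(1+o(1))|D^2u_k|$. The choice of $x_k$ and the inequality $\omega_k(ts_k)\leq\omega_k(s_k)\max\{t^{1/2},t^{-1/2}\}$ therefore give
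\begin{equation}\label{eq:hess}
|D^2v_k|(z_k)\to1,\qquad|D^2v_k|(z)\leq(1+o(1))\max\{|z|^{-1/2},|z|^{-3/2}\},
\end{equation}
locally uniformly on $P\setminus\{0\}$. This set is connected because $n\geq2$, so $v_k$ is bounded in $C^2_{loc}$.

Minimality of the graph reads $a_k^{\alpha\beta}D_{\alpha\beta}u_k=b_k$. Here $a_k^{\alpha\beta}$ is the inverse of the induced metric, which tends to $\delta^{\alpha\beta}$ in $C^1_{loc}$. The term $b_k$ is linear in the Christoffel symbols of $g_k(s_k\,\cdot)$ along the graph, with coefficients bounded in $C^1_{loc}$, so $b_k=O(s_k)$ in $C^1_{loc}$. By \eqref{eq:scales},
\[
a_k^{\alpha\beta}D_{\alpha\beta}v_k=b_k/\eps_k\to0\qquad\text{in }C^1_{loc}.
\]
By the Schauder estimates, a subsequence of $v_k$ converges in $C^2_{loc}$ to a harmonic function $v$ on $P\setminus\{0\}$ with
\[
|D^2v|(\xi)=1,\qquad|D^2v|(z)\leq\max\{|z|^{-1/2},|z|^{-3/2}\}.
\]
If $0\in P$, integrating along rays shows that $|Dv|\leq C|z|^{-1/2}$ near the origin, and then that $v$ is bounded there. So the singularity is removable. In either case $D^2v$ is harmonic on all of $P$ and tends to zero at infinity. By the maximum principle it vanishes, which contradicts $|D^2v|(\xi)=1$.
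\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bubbles}, Part 2]
Let $R\geq2$ and $\delta\leq1$. By Proposition \ref{prop:neck} and \eqref{eq:compare}, the estimate \eqref{eq:intro} holds for $2r_k\leq|x|\leq1$. With the area bound, this gives $\mu_k(B_\delta\cap B_{2s}\setminus B_s)\leq C\omega_k(s)^n$ for $2r_k\leq s<\delta$. Summing over $s=2^iRr_k$, we obtain
\begin{equation}\label{eq:noneck}
\mu_k(B_\delta\setminus B_{Rr_k})\leq C\big(R^{-n/2}+\delta^{n/2}\big),
\end{equation}
with $C$ independent of $R$ and $\delta$.

By induction, $\mu_k'$ converges weakly to the measure $\mu'$ given by Part 2 for $\{M_k'\}$. Its total mass $e$ is, by construction, the sum of the total curvatures of the bubbles in our list at $y$. Taking $R=2$ and $\delta=1$ in \eqref{eq:noneck} shows that $\mu'(\R^{n+1}\setminus\overline{B}_2)\leq C$. So $e<\infty$, and the bubbles have finite total curvature.

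For almost every $R$ we have $\mu_k(B_{Rr_k})=\mu_k'(B_R)\to\mu'(B_R)$. Combining this with \eqref{eq:noneck} and letting $R\to\infty$ yields
\[
\limsup_{k\to\infty}|\mu_k(B_\delta)-e|\leq C\delta^{n/2}.
\]
The centres of these balls tend to $y$. Hence the measures $\mu_k$ are bounded near $y$, and every weak limit has an atom of mass exactly $e$ at $y$. Away from $\Y$ the limit is $m|A|^n\,\h^n\llcorner M$, by smooth convergence.
\end{proof}

For Part 3, we enlarge the bubble region to a definite size and compress the neck to make room for it. The components of $M_k\cap B_\delta$ that miss the bubble region are left where they are. Fix $R\geq2$ and $\delta_0\leq1$ with $C_0(R^{-1/2}+\delta_0^{1/2})\leq\frac14$.

\begin{lemma}\label{lem:short}
Fix $\delta\leq\delta_0$. For large $k$ there are a union $W_k\supset M_k\cap B_{Rr_k}$ of components of $M_k\cap B_\delta$ and a diffeomorphism $\Psi_k$ of $B_\delta$, equal to the identity outside $B_{\delta/2}$, such that
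\begin{enumerate}
\item $\Psi_k(x)=c_kx/r_k$ on $B_{2Rr_k}$, where $C^{-1}\leq c_k\leq C$;
\item $(M_k\cap B_\delta)\setminus W_k$ and $\Psi_k(W_k\setminus B_{2Rr_k})$ have area and curvature at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
All geometric quantities in this proof are Euclidean unless stated otherwise. We write $s=Rr_k$ and $\theta=x/|x|$, and let $\nu$ be a local unit normal of $M_k$. By our choice of $R$ and $\delta_0$,
\begin{equation}\label{eq:quarter}
|x|\,|\II_k|\leq C_0\,\omega_k(|x|)\leq\tfrac14\qquad\text{for }s\leq|x|\leq\delta.
\end{equation}

\textbf{Step 1: The set $W_k$ is almost conical.} Consider the downward gradient flow $\dot\gamma=-\gamma^\top$ of $|x|^2/2$ on $M_k\cap B_\delta$. By \eqref{eq:quarter}, the Hessian of this function is at least $\frac34$ outside $B_s$, so its critical points there are non-degenerate local minima. Every trajectory therefore either enters $B_s$, or stays outside $B_s$ and converges to such a minimum. Both alternatives are open conditions on the starting point. The set $W_k$ of points whose trajectory enters $B_s$ is thus a union of components, and it contains $M_k\cap B_s$.

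The remaining components miss $B_s$, so by (b) they form a stable minimal hypersurface in the whole of $B_\delta$. Their curvature is bounded in $B_{\delta/2}$ by Proposition \ref{prop:SS}, and outside $B_{\delta/2}$ by \eqref{eq:quarter}. Their area is bounded by (a).

Along a trajectory we have $|\gamma|\,|\gamma|^{\boldsymbol\cdot}=-|\gamma^\top|^2$, and hence
\[
\big|(\gamma\cdot\nu)^{\boldsymbol\cdot}\big|=|\II_k(\gamma^\top,\gamma^\top)|\leq|\gamma|\,|\II_k|\,\big||\gamma|^{\boldsymbol\cdot}\big|.
\]
Integrating from a point $x\in W_k\setminus B_s$ down to $\partial B_s$ gives
\[
|x\cdot\nu|\leq s+C_0\int_s^{|x|}\omega_k(\varrho)\,\ed\varrho.
\]
The last term is at most $|x|/4$ by \eqref{eq:quarter}, and at most $2C_0|x|\,\omega_k(|x|)$ by direct integration. Moreover $s/|x|\leq R^{1/2}\omega_k(|x|)$. Therefore
\begin{equation}\label{eq:angle}
|\theta\cdot\nu|\leq\min\big\{\tfrac34,\ C\omega_k(|x|)\big\}\qquad\text{on }W_k\setminus B_{2s}.
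\end{equation}

\textbf{Step 2: The map $\Psi_k$.} Use cylindrical coordinates $x=e^t\theta$ with $(t,\theta)\in\R\times S^n$. Set
\[
a=\log(2s),\qquad b=\log(\delta/2),\qquad d(t)=\max\{0,\min\{t-a,b-t\}\}.
\]
Mollifying $\max\{d-1,0\}$ gives a smooth function $\tilde d\geq0$, supported in $(a,b)$, with $|\tilde d'|\leq1$ and $|\tilde d-d|\leq2$. Let $w=e^{-\tilde d/4}$. Since $\omega_k(e^t)\leq2e^{-d(t)/2}$ on $[a,\log\delta]$, we have
\begin{equation}\label{eq:w}
|w'|\leq w\leq1,\qquad\int_a^{\log\delta}w\leq C,\qquad\omega_k(e^t)\leq Cw(t)^2\ \text{ on }[a,\log\delta].
\end{equation}
Define
\[
\Psi_k(e^t\theta):=e^{f(t)}\theta,\qquad f(t):=b-\int_t^bw.
\]
As $w=1$ outside $(a,b)$, this map is the identity for $t\geq b$ and a dilation for $t\leq a$. The first assertion holds with $c_k=e^{f(a)}/(2R)$, because $b-C\leq f(a)\leq b$. For the same reason, $\tau:=f(t)$ stays in a fixed compact interval for $a\leq t\leq\log\delta$. It is therefore enough to bound the curvature and area of $\Psi_k(W_k\setminus B_{2s})$ in the product metric $\ed\tau^2+g_{S^n}$.

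\textbf{Step 3: Curvature and area of the image.} Near a point of $W_k\setminus B_{2s}$, let $h$ be the signed distance to $M_k$ and put $\varphi(t,\theta)=e^{-t}h(e^t\theta)$. On $M_k$ we have $h=0$, $Dh=\nu$ and $|D^2h|=|\II_k|$. So at points of $M_k$,
\begin{gather*}
\varphi_t=\theta\cdot\nu,\qquad|\nabla_\theta\varphi|^2=1-(\theta\cdot\nu)^2,\qquad\varphi_{tt}=|x|D^2h(\theta,\theta)-\theta\cdot\nu,\\
\nabla_\theta\varphi_t=|x|D^2h(\theta,\cdot),\qquad\nabla^2_\theta\varphi=|x|D^2h-(\theta\cdot\nu)\,g_{S^n},
\end{gather*}
where the last two tensors are restricted to $T_\theta S^n$. By \eqref{eq:quarter}, \eqref{eq:angle} and \eqref{eq:w}, we have $|\nabla_\theta\varphi|\geq\frac12$, while $\varphi_t$ and all second derivatives of $\varphi$ are bounded by $Cw^2$. In the coordinates $(\tau,\theta)$, the Hessian of $\varphi$ has the components
\[
\varphi_{\tau\tau}=w^{-2}\varphi_{tt}-w^{-3}w'\varphi_t,\qquad\nabla_\theta\varphi_\tau=w^{-1}\nabla_\theta\varphi_t,\qquad\nabla_\theta^2\varphi,
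\]
and these are all bounded. The image is locally the level set $\{\varphi=0\}$, so it has bounded curvature.

With respect to the product metrics, the Jacobian of $(t,\theta)\mapsto(f(t),\theta)$ along $W_k$ is
\[
\Big((\theta\cdot\nu)^2+w^2\big(1-(\theta\cdot\nu)^2\big)\Big)^{1/2}\leq Cw.
\]
By (a), the part of $W_k$ over any $t$-interval of length one has area at most $C$ in the metric $\ed t^2+g_{S^n}$. Summing over such intervals and using \eqref{eq:w}, we find that the image has area at most $C\int_a^{\log\delta}w\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bubbles}, Part 3]
Choose $\delta\leq\delta_0$ so small that, for large $k$, the ball $B_\delta$ lies in $U$ and is disjoint from the corresponding balls at the other points of $\Y$. Let $F_k'$ be the immersions of $M_k'$ that the induction hypothesis provides for the open set $B_2\supset\Y'$. The immersion $G_k(x):=r_kF_k'(x/r_k)$ maps $M_k\cap B_{2r_k}$ into $B_{2r_k}$ and is the inclusion elsewhere. Define
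\[
F_k:=\Psi_k\circ G_k\quad\text{on }W_k,\qquad F_k(x):=x\quad\text{on }(M_k\cap B_\delta)\setminus W_k.
\]
This is an immersion into $B_\delta$ that equals the inclusion outside $B_{\delta/2}$. On $W_k\cap B_{2Rr_k}$ we have $F_k(x)=c_kF_k'(x/r_k)$, which has bounded area and curvature by induction. On the rest of $M_k\cap B_\delta$ the bounds come from Lemma \ref{lem:short}. We do this at each point of $\Y$ and extend $F_k$ by the inclusion. Outside the balls, the bounds follow from smooth convergence. This completes the induction.
\end{proof}

%------------------------------------------------------------------
\section{Proofs of the results from the introduction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A sequence in $\mathcal{M}(\Lambda,I)$ is admissible with $X_k=X=N$ and $g_k=g$. We pass to a subsequence as in Theorems \ref{thm:compact} and \ref{thm:bubbles}, so that $|\Y|\leq\sum_yj(y)\leq I$. By \eqref{eq:mono}, $M_k\to M$ in Hausdorff distance. Hence $M$ is connected, $m$ is constant and $m\h^n(M)\leq\Lambda$. Points have zero capacity because $n\geq2$, so the normal sections supported in $M\setminus\Y$ are dense in $W^{1,2}$. By (F2),
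\[
index(M)=\ind(M,N\setminus\Y)\leq I.
\]
This proves the first statement.

Part 1 of Theorem \ref{thm:bubbles} gives $J_y\geq1$ and $\sum_yJ_y\leq\sum_yj(y)\leq I$. Testing Part 2 with the constant function $1$ gives the total curvature identity. Finally, Part 3 with $U=V=N$ immerses each $M_k$ in $N$ with uniformly bounded area and curvature. By Proposition \ref{prop:finite}, the $M_k$ fall into finitely many diffeomorphism types, and we pass to a subsequence of a single type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Otherwise $\mathcal{M}(\Lambda,I)$ contains a sequence with $\A(M_k)\to\infty$, or a sequence of pairwise non-diffeomorphic hypersurfaces. Neither has a subsequence as in Theorem \ref{thm:main}.
\end{proof}

\end{document}
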